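\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Orbifold Mordell in positive characteristic]{A Complete Criterion for the Orbifold Mordell Conjecture in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a function field in any number of variables over a finite or algebraically closed field of characteristic $p$. We determine exactly which orbifold curves over $K$ have finitely many Campana points over all finite separable extensions. This happens if and only if, for some power $q$ of $p$, the orbifold obtained by dividing the multiplicities by $q$ is of general type and is not defined over $K^{pq}$. Finiteness was known for function fields of one variable when the Kodaira--Spencer class is nonzero. For orbifolds on the projective line over a function field of one variable, we also bound the height of the points explicitly.
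\end{abstract}

\section{Introduction}

Campana \cite{Cam} proposed a statement that interpolates between the theorems of Siegel and Faltings.

\begin{Conjecture}[Orbifold Mordell]\label{C:OM}
Let $C$ be a smooth projective curve of genus $g$ over a number field $K$, and let $\Delta=\sum(1-1/m_P)P$ satisfy $2g-2+\deg\Delta>0$. Let $S$ be a finite set of places. Then only finitely many $x\in C(K)$ meet every $P$, at every place outside $S$, with multiplicity zero or at least $m_P$.
\end{Conjecture}

The following is known about this conjecture and its function field analogues.
\begin{itemize}
\item[(1)] Over number fields it follows from the $abc$ conjecture (\cite{Sm}, Appendix). The variant with multiplicities divisible by $m_P$ is a theorem of Darmon and Granville (\cite{DG}).
\item[(2)] Over complex function fields it is due to Manin and Grauert for $\Delta=0$ (\cite{Ma}, \cite{Gr}), and to Campana for orbifolds (\cite{Cam}).
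\item[(3)] In characteristic $p$, the case $\Delta=0$ holds for non-isotrivial curves, by Samuel (\cite{Sa}; see also \cite{Vo}).
\item[(4)] In characteristic $p$, over function fields of one variable, it holds when the Kodaira--Spencer class of $(C,\lceil\Delta\rceil)$ is nonzero, by Kebekus, Pereira and Smeets (\cite{KPS}, Theorem 3.12).
\end{itemize}

The hypothesis in (4) is stronger than the one in (3), and \cite{KPS} shows that non-isotriviality alone does not suffice for orbifolds. This leaves the problem of deciding which orbifold curves in characteristic $p$ satisfy the conjecture. We solve it here.

Let $k$ be a finite or algebraically closed field of characteristic $p>0$. Let $K$ be a finitely generated extension of $k$ of positive transcendence degree. In particular, $K$ may be any infinite finitely generated field of characteristic $p$.

A \emph{weighted curve} $(C,M)$ is a smooth projective geometrically connected curve $C$ over $K$, of genus $g$, with an additive subsemigroup $M_P\subseteq\mathbb{Z}_{>0}$, possibly empty, for each closed point $P$. We require that the points with $1\notin M_P$ form a divisor $D$ which is finite and \'etale over $K$. For a finite set $S$ of places, put
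$$C_M(K,S)=\{x\in C(K)\setminus D:\ n_v(x,P)\in M_P\cup\{0\}\text{ for all }P\in D,\ v\notin S\},$$
where $n_v$ is the intersection multiplicity at $v$ (see Section \ref{S:heights}). The choices $M_P=\mathbb{Z}_{\geq m}$, $m\mathbb{Z}_{>0}$ and $\emptyset$ give Campana points, Darmon points and integral points. General semigroups arise from the multiple fibers of a morphism to $C$; compare the generalized C-pairs of \cite{BJ}.

For a power $q\geq1$ of $p$, define
$$m_q(P)=\inf\{n\geq1:\ p\nmid n,\ qn\in M_P\},\qquad \Delta_q=\sum_P\Big(1-\frac1{m_q(P)}\Big)P,$$
with $\inf\emptyset=\infty$. Let $D_q$ be the support of $\Delta_q$, and let $\ell_q=2g-2+\deg\Delta_q$. Then $D_1=D$ and $\Delta_{pq}\leq\Delta_q$. A pair \emph{descends} to a subfield if it is the base change of a pair over that subfield.

We prove two theorems.

\begin{Theorem}\label{T:main}
For a weighted curve $(C,M)$ over $K$, the following are equivalent.
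\begin{itemize}
\item[(i)] The set $C_M(K_1,S)$ is finite for every finite separable extension $K_1/K$ and every finite set $S$ of places of $K_1$.
\item[(ii)] There is a power $q\geq1$ of $p$ such that $\ell_q>0$ and $(C,D_q)$ does not descend to $K^{pq}$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T:explicit}
Let $k$ be algebraically closed, and let $K$ be the function field of a curve of genus $b$ over $k$. Let $(m_1,\ldots,m_n)$ be $(2,2,2,2,2)$ or a permutation of $(2,2,2,3)$. Let $a_1,\ldots,a_n\in K$ be distinct, with $a_1,a_2,a_3\in k$, and put $H=h(1:a_1:\cdots:a_n)$. Let $q\geq1$ be a power of $p$ such that some $a_i$ is not in $K^{pq}$.

Let $S$ be a finite set of places. Suppose that $x\in K\setminus\{a_1,\ldots,a_n\}$ satisfies, for all $i$ and all $v\notin S$,
\begin{equation}\label{E:orders}
v(x-a_i)\notin\{q'\nu:\ q'\mid q,\ \ 0<\nu<m_i,\ \ p\nmid\nu\}.
\end{equation}
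Then
$$h(x)\leq600\,\max\{p,169\}^3\,\big(H+q(b+|S|+1)\big).$$
\end{Theorem}

The finiteness statement in (4) is contained in the case $q=1$ of (ii)$\Rightarrow$(i). What is new in Theorem \ref{T:main} is the treatment of vanishing Kodaira--Spencer class, the necessity of the criterion, and the extension to all transcendence degrees. The criterion also finds finiteness for some orbifolds that are not of general type in the usual sense (Example \ref{Ex:four}).

Theorem \ref{T:explicit} makes Theorem \ref{T:main} effective on the line (Remark \ref{R:line}). We know of no earlier explicit bound of this kind in characteristic $p$, even for $q=1$.

Here is the plan of the proof. As in \cite{Gr}, \cite{Kim} and \cite{KPS}, we show that almost all points satisfy a differential equation. We look for one of the form $\alpha(x)+\beta(x)(\partial x)^r=0$, with $r$ a power of $p$. It exists by Riemann--Roch on $C$ itself, so no orbifold cover is needed. Since the equation is inseparable, differentiating it gives a separable one. This forces the pair and almost all of its points to descend to $K^p$. The descent divides the multiplicities by $p$, and we repeat the argument.

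Descent along the Kodaira--Spencer class is classical (\cite{Sa}, \cite{Sz}, \cite{Vo}). Riccati equations and auxiliary forms that are linear in a Frobenius power are familiar from Diophantine approximation in characteristic $p$ (\cite{Os}, \cite{LM}). We do not use the results of \cite{KPS}.

\section{Preliminaries and Notations}

\textbf{Conventions.}
\begin{itemize}
\item ``Almost all'' means all but finitely many.
\item A \emph{coordinate} on an open set $U\subseteq C$ is a function $z\in\cO(U)$ such that $dz$ generates $\Omega_{U/K}$.
\item We write $c_P=1-1/m_1(P)$. Thus $c_P=0$ for $P\notin D$, and $\frac12\leq c_P\leq1$ for $P\in D$.
\end{itemize}

\subsection{Places and heights}\label{S:heights}
Fix a normal projective variety $B$ over $k$ with function field $K$, and a very ample sheaf $\cO_B(1)$. The \emph{places} of $K$ are the prime divisors $v$ of $B$. We use the same letter for the normalized valuation, and $\cO_v$ for its ring. The product formula reads $\sum_vv(u)\deg v=0$.

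Spread $(C,D)$ out over a dense open subset of $B$. For almost all $v$, a point $x\in C(K)\setminus D$ extends to an $\cO_v$-point of this model. Then $n_v(x,P)$ is the valuation of the pull-back of the closure of $P$. The set $S$ is always understood to contain the remaining places.

Another model changes $n_v$ only at a finite set of places that does not depend on $x$. Hence condition (i) does not depend on these choices. After a finite extension of $K$, each point above $P$ receives the semigroup $M_P$.

We recall the local description of heights (\cite{La}, Chapter 10). Let $\{U_j\}$ be a finite affine open cover of $C$, and fix generators of each algebra $\cO(U_j)$. There are constants $\gamma_v\geq0$, almost all zero, with the following property. For every $x\in C(K)$ and every $v$ there is an index $j=j(x,v)$ such that $x\in U_j$ and all the generators have valuation at least $-\gamma_v$ at $x$. We then call $x$ \emph{$v$-bounded in $U_j$}.

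If an effective divisor $A$ has equation $t_j$ on $U_j$, then for $x\notin A$
\begin{equation}\label{E:height}
h_A(x)=\sum_vv\big(t_{j(x,v)}(x)\big)\deg v+O(1).
\end{equation}

\subsection{Derivations}
Let $\partial$ be a derivation of $K$. It kills the perfect field $k$. There are integers $e_v\geq0$, almost all zero, such that $v(\partial u)\geq-e_v$ for all $u\in\cO_v$.

\begin{Lemma}\label{L:local}
Let $u\in K^*$. Then $v(\partial u)\geq v(u)-1-e_v$. Suppose further that $e_v=0$, that $m\in\mathbb{Z}_{>0}\cup\{\infty\}$, and that $v(u)\geq0$ is divisible by $p$ or is at least $m$. Then
$$v(\partial u)\geq(1-1/m)\,v(u).$$
In particular, if $e_v=0$ and $v(u)\in M_P\cup\{0\}$, then $v(\partial u)\geq c_Pv(u)$.
\end{Lemma}

\begin{proof}
Write $u=\pi^nw$ with $\pi$ a uniformizer and $w$ a unit. Then $\partial u/u=n\,\partial\pi/\pi+\partial w/w$, which gives the first inequality. If $p\mid n$, the first term vanishes. If $n\geq m$, then $n-1\geq(1-1/m)n$.
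\end{proof}

Let $z$ be a coordinate on $U$. Since $z:U\to\mathbb{A}^1_K$ is \'etale, $\partial$ extends uniquely to a derivation $u\mapsto u^{\partial}$ of $\cO_U$ that kills $z$. For $x\in U(K)$ and $u$ regular at $x$, we have the chain rule
\begin{equation}\label{E:chain}
\partial(u(x))=u^\partial(x)+\frac{du}{dz}(x)\,\partial(z(x)).
\end{equation}
Indeed, both sides are derivations in $u$, and they agree on $K$ and on $z$.

\subsection{Descent to $K^p$}
Assume here that $2g-2+\deg D>0$. A \emph{lift} of $\partial$ is a derivation $\tilde\partial$ of $\cO_C$ that extends $\partial$ and preserves the ideal of $D$.

Lifts exist locally, and two lifts differ by a section of $T_C(-D)$, which has negative degree. So a lift is unique. It exists if and only if the Kodaira--Spencer class $\mathrm{KS}(\partial)\in H^1(C,T_C(-D))$ vanishes. This class is compatible with finite separable extensions of $K$.

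We call $x\in C(K)$ \emph{horizontal} for $\partial$ if $\partial(u(x))=(\tilde\partial u)(x)$ for all $u\in\cO_{C,x}$.

\begin{Lemma}\label{L:descent}
\begin{itemize}
\item[(a)] The pair $(C,D)$ descends to a pair $(C',D')$ over $K^p$ if and only if every derivation of $K$ lifts. In that case $C'(K^p)$ is the set of points that are horizontal for each member of a basis of $\operatorname{Der}(K)$.
\item[(b)] Two pairs with $2g-2+\deg D>0$ that become isomorphic over a purely inseparable extension are isomorphic.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) On $C'\otimes_{K^p}K$, the derivation $1\otimes\partial$ is a lift. Conversely, suppose that all derivations lift. By uniqueness, $\partial\mapsto\tilde\partial$ is $K$-linear and respects brackets and $p$-th powers.

Cartier's theorem (\cite{Ka}, Theorem 5.1) says that a $K$-vector space with such a connection is the base change of its $K^p$-space of horizontal vectors. Apply it to $\cO_C$ and to the ideal of $D$ on affine open sets. This gives $(C',D')$. A point is horizontal for all $\partial$ exactly when evaluation at it maps $\cO_{C'}$ into $K^p$.

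(b) The scheme of isomorphisms is unramified over the ground field, because $H^0(C,T_C(-D))=0$. Hence its points over a purely inseparable extension are rational.
\end{proof}

Suppose that $(C,D)$ descends to $(C',D')$ over $K^p$. The closed points $P$ of $C$ and $P'$ of $C'$ correspond bijectively. We define a weighted curve $(C',M')$ over $K^p$ by
$$M'_{P'}=\{n\geq1:\ pn\in M_P\},\qquad\text{so that}\qquad m'_q(P')=m_{pq}(P).$$

The fields $K$ and $K^p$ have the same places, with ramification index $p$. Thus $n_v(x,P)=p\,n_v(x,P')$ for $x\in C'(K^p)$ and $v$ outside a fixed finite set. Consequently, for large $S$,
\begin{equation}\label{E:compare}
C'_{M'}(K^p,S)\quad\text{and}\quad C_M(K,S)\cap C'(K^p)\quad\text{differ by a finite set.}
\end{equation}

\section{Proof of Theorem \ref{T:main}}

In Sections \ref{S:bundles} and \ref{S:horizontal} we fix a derivation $\partial$ of $K$, a finite set $S$, and an effective divisor $A\neq0$ on $C$.

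\subsection{The auxiliary bundles}\label{S:bundles}
Fix a coordinate $z_0$ on some nonempty open set, and let $u^\partial$ refer to $z_0$. Let $Y$ be an indeterminate. For $u\in K(C)$ put
$$\delta u=u^\partial+\frac{du}{dz_0}Y\in K(C)[Y].$$
For $\varphi\in K(C)[Y]$ and almost all $x\in C(K)$, let $\varphi(x)\in K$ be the value of $\varphi$ at $x$ with $Y=y(x):=\partial(z_0(x))$. By (\ref{E:chain}), we have $(\delta u)(x)=\partial(u(x))$.

Let $r$ be a power of $p$, and put $s_P=\lfloor rc_P\rfloor\leq r$. Near each closed point $P$ choose a coordinate $z_P$. If $P\in D$, take it to be a uniformizer; this is possible because $D$ is \'etale. Define a subsheaf $W_r$ of the constant sheaf $K(C)\oplus K(C)Y^r$ by
$$W_{r,P}=\cO_{C,P}\oplus\cO_{C,P}\,z_P^{-s_P}(\delta z_P)^r.$$

This does not depend on $z_P$. Indeed, for another choice $z'$ we have $\delta z'=f+(dz'/dz_P)\,\delta z_P$ with $f\in\cO_{C,P}$, and $f$ is divisible by $z_P$ if $P\in D$. So $W_r$ is a vector bundle of rank two, and there is an exact sequence
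$$0\to\cO_C\to W_r\to\omega_C^{\otimes r}\Big(\sum s_PP\Big)\to0.$$
In particular $\deg W_r\geq r\ell_1-\deg D$.

\begin{Proposition}\label{P:vanishing}
If $\varphi\in H^0(C,W_r(-A))$, then $\varphi(x)=0$ for almost all $x\in C_M(K,S)$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the points with $\varphi(x)\neq0$ have bounded height.}
Cover $C$ by affine open sets $U_j$, each with a coordinate $z_j$ and an equation $t_j$ of $A$. We arrange that one of the following holds for each $j$:
\begin{itemize}
\item $U_j$ misses $D$, and we put $s_j=0$;
\item $U_j$ contains exactly one point $P$ of $D$, it is cut out by $z_j$, and we put $s_j=s_P$.
\end{itemize}
There are $f_j,g_j\in\cO(U_j)$ such that
\begin{equation}\label{E:chart}
\frac{\varphi(x)}{t_j(x)}=f_j(x)+g_j(x)\,z_j(x)^{-s_j}\big(\partial(z_j(x))\big)^r
\end{equation}
for almost all $x\in U_j(K)$.

Let $x\in C_M(K,S)$ be $v$-bounded in $U_j$. Suppose first that $v$ lies outside a suitable finite set $S_0\supseteq S$, independent of $x$. Then $e_v=0$, and $f_j(x)$, $g_j(x)$, $z_j(x)$ are $v$-integral. If $U_j$ contains $P\in D$, then also $v(z_j(x))=n_v(x,P)$. Lemma \ref{L:local} shows that the right side of (\ref{E:chart}) is $v$-integral.

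Now let $v\in S_0$. The first inequality of Lemma \ref{L:local} gives
$$r\,v(\partial(z_j(x)))-s_jv(z_j(x))\geq(r-s_j)\,v(z_j(x))-r(1+e_v).$$
So the valuation of (\ref{E:chart}) is bounded below independently of $x$.

If $\varphi(x)\neq0$, the product formula and (\ref{E:height}) now give $h_A(x)\leq O(1)$. When $k$ is finite, there are only finitely many points of bounded height, and the proof is complete.

\emph{Step 2: a family of points.}
Let $k$ be algebraically closed, and suppose that $\varphi(x)\neq0$ for infinitely many $x\in C_M(K,S)$. Embed $C$ in $\mathbb{P}^N_K$.

An effective divisor of bounded degree on $B$ is contained in a hypersurface section of bounded degree. So each of these points is given by a tuple in $H^0(B,\cO_B(d))^{N+1}$, for one fixed $d$. Choose one tuple for each point. Take a positive-dimensional component of their Zariski closure in the associated projective space, and normalize it.

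We obtain a normal projective variety $T$ over $k$ and a dominant rational map $x_T:T_K\dashrightarrow C$. For a Zariski dense set of $\tau\in T(k)$, the specialization $x_\tau$ is one of our points.

Extend $\partial$ to $K(T)=k(B\times T)$ by letting it kill $k(T)$. Then $\varphi(x_T)\in K(T)$ is defined. It restricts to $\varphi(x_\tau)$ for general $\tau$, so it is nonzero.

\emph{Step 3: the contradiction.}
We claim that $\operatorname{div}\varphi(x_T)\geq x_T^*A$ on $T_K$. A prime divisor $w$ of $T_K$ corresponds to a prime divisor $E$ of $B\times T$ that dominates $B$. Choose $j$ such that $x_T$ maps the generic point of $w$ into $U_j$. We must show that $F=\varphi(x_T)/t_j(x_T)$ has no pole along $E$.

If $E$ does not dominate $T$, then $\partial$ preserves $\cO_w$ and kills a uniformizer, which can be taken in $k(T)$. Hence $w(\partial u)\geq w(u)$ for all $u$. Formula (\ref{E:chart}) holds for $x_T$ as well, and it gives $w(F)\geq0$.

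If $E$ dominates $T$, take a general $\tau$ in our dense set and a component $v$ of $E\cap(B\times\{\tau\})$. This is a place of $K$. By counting dimensions, its generic point avoids any proper closed subset of $E$ given in advance. So we may assume that $v\notin S_0$, and that the generators of $\cO(U_j)$, pulled back by $x_T$, are regular there. Then $x_\tau$ is $v$-bounded in $U_j$, and Step 1 gives $v(F|_{B\times\{\tau\}})\geq0$.

If $F$ had a pole along $E$, we could also assume that $1/F$ is regular and vanishes at the generic point of $v$. This is impossible, and the claim follows.

The variety $T_K$ is normal and projective, and $x_T^*A\neq0$ because $x_T$ is dominant. Thus $\varphi(x_T)$ has a zero and no pole, which is absurd.
\end{proof}

\subsection{Almost all points are horizontal}\label{S:horizontal}

\begin{Proposition}\label{P:horizontal}
Suppose that $\ell_1>0$ and that $C_M(K,S)$ is infinite. Then $\partial$ lifts to $(C,D)$, and almost all points of $C_M(K,S)$ are horizontal for $\partial$.
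\end{Proposition}

\begin{proof}
Below, $x$ ranges over almost all points of $C_M(K,S)$. For large $r$, Riemann--Roch gives a nonzero section $\varphi=\alpha+\beta Y^r$ of $W_r(-A)$. Here $\beta\neq0$, since $\cO_C(-A)$ has no nonzero sections. By Proposition \ref{P:vanishing},
$$y(x)^r=G(x),\qquad G=-\alpha/\beta.$$

We claim that $y(x)=\theta(x)$ for some $\theta\in K(C)$. After extracting $p$-th roots of $G$ as long as possible, either we are done, or we reach an equation $y(x)^{r_1}=G_1(x)$ with $p\mid r_1$ and $G_1\notin K(C)^p$. In the second case every derivation of $K$ kills $G_1(x)$.

Suppose that $dG_1/dz_0=0$. As $G_1$ is not a $p$-th power, there is a derivation $\partial'$ of $K$ with $G_1^{\partial'}\neq0$. By (\ref{E:chain}), this function vanishes at infinitely many points, which is impossible. So $dG_1/dz_0\neq0$, and (\ref{E:chain}) proves the claim with $\theta=-G_1^\partial/(dG_1/dz_0)$.

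The functions $G$ and $\theta^r$ agree at infinitely many points, so $\varphi=\beta(Y-\theta)^r$. Let $\tilde\partial$ be the derivation of $K(C)$ that extends $\partial$ and sends $z_0$ to $\theta$.

For each power $r'$ of $p$, the substitution $Y=\theta$ gives an exact sequence
$$0\to N_{r'}\to W_{r'}\to\cO_C(Z_{r'})\to0,$$
where $N_{r'}$ is a line bundle and
$$Z_{r'}=\sum_P\max\big\{0,\ \lfloor r'c_P\rfloor-r'\ord_P(\tilde\partial z_P)\big\}P.$$
The section $\varphi$ shows that $\deg N_r>0$. Taking $p$-th powers gives injections $N_{r'}^{\otimes p}\to N_{pr'}$. Hence $\deg N_{r'}\to\infty$.

Suppose that $\ord_P(\tilde\partial z_P)<c_P$ for some $P$. Then also $\deg Z_{r'}\to\infty$. For large $r'$ we get
$$H^1(C,N_{r'}(-A))=0,\qquad H^0(C,\cO_C(Z_{r'}-A))\neq0.$$
So some $\varphi'\in H^0(C,W_{r'}(-A))$ restricts to a nonzero function $f$ under $Y=\theta$. But $f(x)=\varphi'(x)=0$ by Proposition \ref{P:vanishing}, a contradiction.

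Therefore $\tilde\partial z_P$ is regular at every $P$, and it vanishes at $P$ if $P\in D$. This means that $\tilde\partial$ is a lift. The equation $y(x)=\theta(x)$ and (\ref{E:chain}) say that $x$ is horizontal.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
There are three cases for a weighted curve $(C,M)$.

\emph{Case 1: $\ell_1\leq0$.} Then (ii) fails, since $\ell_q\leq\ell_1$ for all $q$. Condition (i) fails by Proposition \ref{P:infinite}.

\emph{Case 2: $\ell_1>0$ and $(C,D)$ does not descend to $K^p$.} Then (ii) holds with $q=1$. By Lemma \ref{L:descent}, some derivation has nonzero Kodaira--Spencer class. This remains so over every finite separable extension, so (i) follows from Proposition \ref{P:horizontal}.

\emph{Case 3: $\ell_1>0$ and $(C,D)$ descends to $K^p$.} We show that each of (i) and (ii) holds for $(C,M)$ if and only if it holds for $(C',M')$.

Let $K_1/K$ be finite and separable. Apply Proposition \ref{P:horizontal} to each member of a basis of the finite-dimensional space $\operatorname{Der}(K_1)$. By Lemma \ref{L:descent}(a), almost all points of $C_M(K_1,S)$ lie in $C'(K_1^p)$. The fields $K_1^p$ are exactly the finite separable extensions of $K^p$. So (\ref{E:compare}) proves the assertion for (i).

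As for (ii), it fails for $(C,M)$ with $q=1$, and we have $\ell'_q=\ell_{pq}$. When this number is positive, Lemma \ref{L:descent}(b) shows that $(C',D'_q)$ descends to $(K^p)^{pq}$ if and only if $(C,D_{pq})$ does. So (ii) holds for $(C,M)$ with $pq$ exactly when it holds for $(C',M')$ with $q$.

Now replace $(C,M)$ by $(C',M')$ as long as we are in Case 3. If we reach Case 1 or Case 2, the theorem is proved.

Suppose that we never leave Case 3. Then (ii) fails: if it held with $q=p^e$, we would be in Case 2 after $e$ steps. The numbers $m_q(P)$ do not increase with $q$, so after finitely many steps we have $\Delta_q=\Delta_1$ for all $q$. From then on the divisor $D$ does not shrink, and $(C,D)$ descends to $K^q$ for every $q$. By Proposition \ref{P:infinite}, condition (i) fails too. \qed

\begin{Example}\label{Ex:four}
Let $K=\mathbb{F}_p(t)$, $C=\mathbb{P}^1$ and $D=\{0,1,\infty,t^{q_0}\}$, where $q_0\geq1$ is a power of $p$. Give all four points the semigroup $\mathbb{Z}_{\geq m}$, with $m\geq2$.

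The pair $(C,D)$ descends to $K^{pq}$ exactly when $q<q_0$. So (ii) says that $m_{q_0}(P)\geq3$. Hence (i) holds if and only if
$$m>2q_0\quad(p\text{ odd}),\qquad\qquad m>q_0\quad(p=2).$$
For $q_0>1$ the Kodaira--Spencer class vanishes. For $p=2$, $q_0=1$ and $m=2$ we get finiteness for an orbifold of type $(2,2,2,2)$, whose usual canonical degree is zero.
\end{Example}

The theorem also decides what happens over inseparable extensions. Write $\ell_\infty$ and $D_\infty$ for the eventual values of $\ell_q$ and $D_q$.

\begin{Corollary}
The sets $C_M(L,S)$ are finite for all finite extensions $L/K$ and all $S$ if and only if $\ell_\infty>0$ and $(C,D_\infty)$ fails to descend to $K^q$ for some $q$.
\end{Corollary}

\begin{proof}
Every $L$ lies in a finite separable extension of some $K^{1/r}$, with $r$ a power of $p$. Since the $M_P$ are semigroups, a point of $C_M(L,S)$ keeps its defining property over a larger field. So the condition is that (i) hold over every $K^{1/r}$.

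By Theorem \ref{T:main} and Lemma \ref{L:descent}(b), this means that for every $r$ there is $q\geq r$ such that $\ell_q>0$ and $(C,D_q)$ does not descend to $K^{pq/r}$. Letting $r$ grow gives the stated condition. Conversely, that condition provides such a $q$ for every $r$.
\end{proof}

\section{Proof of Theorem \ref{T:explicit}}

In this section $B$ is a smooth projective curve of genus $b$, and $k$ is algebraically closed. The height $h(x)$ is the degree of the pole divisor of $x$.

For a nonzero polynomial $F$ over $K$, put $h(F)=-\sum_v\min v(f)$, the minimum being taken over the coefficients $f$ of $F$. This height is nonnegative, and it is additive in products by Gauss's lemma. In particular, a root $x\in K$ of $F\in K[X]$ satisfies $h(x)\leq h(F)$. If the poles of all coefficients are bounded by an effective divisor $Z$, then $h(F)\leq\deg Z$.

Let $r$ be the least power of $p$ greater than $13$. Then $16\leq r\leq\max\{p,169\}$.

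\begin{Proposition}\label{P:line}
Let $a_i$ and $m_i$ be as in Theorem \ref{T:explicit}, with no hypothesis on $p$-th powers. Suppose that $x\in K\setminus\{a_1,\ldots,a_n\}$ satisfies (\ref{E:orders}) with $q=1$. Then either $x,a_1,\ldots,a_n$ all lie in $K^p$, or
$$h(x)\leq27r^3(22H+3b+|S|+1).$$
\end{Proposition}

\begin{proof}
\emph{Step 1: local estimates.}
Fix a place $o$. By Riemann--Roch, $T_B(3b\,o)$ has a nonzero section. It is a derivation $\partial$ with kernel $K^p$, and we may take $e_o=3b$ and $e_v=0$ for $v\neq o$. Put
$$h_v=\max_i\{0,-v(a_i)\},\qquad d_v=\sum_{i<j}\big(v(a_i-a_j)+h_v\big).$$
Each term of $d_v$ is nonnegative, $\sum h_v=H$, and $\sum d_v\leq10H$.

Let $\varepsilon_v=h_v+d_v+e_v+1$ if $v\in S\cup\{o\}$ or $h_v+d_v>0$, and let $\varepsilon_v=0$ otherwise. Then
$$R:=\sum_v\varepsilon_v\leq22H+3b+|S|+1.$$
We shall prove that $h(x)\leq27r^3R$ unless we are in the first alternative.

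Write $y=\partial x$, $z_i=x-a_i$, $c_i=1-1/m_i$ and $\xi_v=\max\{0,-v(x)\}$. The definitions and Lemma \ref{L:local} give
$$v(a_i),\,v(\partial a_i)\geq-\varepsilon_v,\qquad v(a_i-a_j)\leq\varepsilon_v\ \ (i\neq j),\qquad v(y)\geq-2\xi_v-\varepsilon_v,$$
and
\begin{equation}\label{E:dz}
v(\partial z_i)\geq c_iv(z_i)-\varepsilon_v\qquad\text{if }v(z_i)>0.
\end{equation}

\emph{Step 2: the auxiliary polynomials.}
Put $s_i=\lfloor c_ir\rfloor$ and $s=\sum s_i$. Since $r>13$, we have $2r<s\leq5r/2$ for both types of $(m_i)$. We seek $\alpha,\beta\in K[X]$ with
$$\deg\alpha\leq s-1,\qquad\deg\beta\leq s-2r-1,\qquad(X-a_i)^{s_i}\mid\alpha+(\partial a_i)^r\beta\quad\text{for all }i.$$

These are $s$ linear equations in $2s-2r>s$ unknowns. Their coefficients have valuation at least $-(s+r)\varepsilon_v$. By Cramer's rule there is a nonzero solution whose coefficients all have valuation at least $-\kappa\varepsilon_v$, where
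$$\kappa=s(s+r)\leq\tfrac{35}4r^2.$$
We have $\beta\neq0$, since otherwise $\alpha$ would be divisible by a polynomial of degree $s$.

\emph{Step 3: the case $\Phi:=\alpha(x)+\beta(x)y^r\neq0$.}
At every place,
\begin{equation}\label{E:far}
v(\Phi)\geq-(s-1)\xi_v-(\kappa+r)\varepsilon_v.
\end{equation}
Write $\alpha+(\partial a_i)^r\beta=(X-a_i)^{s_i}\gamma_i$. By Gauss's lemma, the coefficients of $\gamma_i$ have valuation at least $-(\kappa+r)\varepsilon_v$. Since $r$ is a power of $p$,
$$\Phi=z_i^{s_i}\gamma_i(x)+\beta(x)(\partial z_i)^r.$$
If $v(z_i)>0$, then $\xi_v\leq\varepsilon_v$, and (\ref{E:dz}) gives
\begin{equation}\label{E:near}
v(\Phi)\geq s_iv(z_i)-(\kappa+r+s)\varepsilon_v.
\end{equation}

Let $\Pi=\prod z_i^{s_i}$. We claim that $v(\Phi/\Pi)\geq\xi_v-10r^2\varepsilon_v$ for every $v$. If $\xi_v>h_v$, then $v(\Pi)=-s\xi_v$, and the claim follows from (\ref{E:far}).

Otherwise $\xi_v\leq\varepsilon_v$. Choose $i$ with $v(z_i)$ maximal. For $j\neq i$ we have $v(z_j)\leq v(a_i-a_j)\leq\varepsilon_v$. Use (\ref{E:near}) if $v(z_i)>0$, and (\ref{E:far}) if not. In both cases
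$$v(\Phi/\Pi)\geq-(\kappa+r+2s)\varepsilon_v\geq\xi_v-10r^2\varepsilon_v.$$
This proves the claim. Summing over $v$ gives $h(x)\leq10r^2R$.

\emph{Step 4: the case $\Phi=0$.}
If $\beta(x)=0$, then $h(x)\leq h(\beta)\leq\kappa R$. So assume that $\beta(x)\neq0$. Write
$$-\alpha/\beta=(\alpha_1/\beta_1)^{r/r_1},$$
with $\alpha_1,\beta_1\in K[X]$ coprime and $r_1\mid r$ as small as possible. Then $y^{r_1}=\alpha_1(x)/\beta_1(x)$.

By Gauss's lemma, $h(\beta_1Y-\alpha_1)\leq h(\alpha+\beta Y)\leq\kappa R$. Scale the pair so that $\beta_1$ is monic. Then the poles of its coefficients are bounded by an effective divisor $Z=\sum Z_vv$ of degree at most $\kappa R$.

Suppose that $r_1>1$, so that $\alpha_1/\beta_1\notin K(X)^p$. Let a prime denote $d/dX$, and let $\partial$ act on coefficients. Put
$$U=\alpha_1^\partial\beta_1-\alpha_1\beta_1^\partial,\qquad V=\alpha_1'\beta_1-\alpha_1\beta_1'.$$
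These are not both zero, because the common kernel of the two derivations is $K(X)^p$. Applying $\partial$ to the equation for $y^{r_1}$ gives $U(x)+V(x)y=0$. Hence $x$ is a root of
$$\Theta=\beta_1U^{r_1}+\alpha_1V^{r_1}.$$

We have $\Theta\neq0$. This is clear if $V=0$. If $V\neq0$, then $\Theta=0$ would make $\alpha_1/\beta_1$ a $p$-th power.

The poles of the coefficients of $U$ and $V$ are bounded by $3Z+3b\,o$. Since $3b\leq R$ and $r\geq16$,
$$h(x)\leq h(\Theta)\leq(3r+1)\kappa R+rR\leq27r^3R.$$

\emph{Step 5: the Riccati case.}
Finally let $r_1=1$. Then $\deg\alpha_1\leq(s-1)/r<3$ and $\deg\beta_1\leq(s-2r-1)/r<1$. So $\beta_1=1$, and $y=\theta(x)$ for a polynomial $\theta=\theta_0+\theta_1X+\theta_2X^2$.

Suppose that $\rho=\theta(a_i)-\partial a_i$ is nonzero for some $i$. We have
$$\rho=\partial z_i-z_i\big(\theta'(a_i)+\theta_2z_i\big).$$
Use this identity and (\ref{E:dz}) at the zeros of $z_i$, and the definition of $\rho$ elsewhere. We get
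$$v(\rho)\geq\tfrac12\max\{0,v(z_i)\}-Z_v-2\varepsilon_v.$$
Summing over $v$ gives $h(z_i)\leq(2\kappa+4)R$. Hence $h(x)\leq(2\kappa+5)R\leq27r^3R$.

Otherwise $\theta(a_i)=\partial a_i$ for all $i$. Then $\theta$ vanishes at the three constants $a_1,a_2,a_3$, so $\theta=0$. Thus $\partial$ kills $x$ and all the $a_i$, and they lie in $K^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:explicit}]
We use induction on $q$. Condition (\ref{E:orders}) implies the same condition for $q=1$, so Proposition \ref{P:line} applies. Its height bound is at most $600r^3(H+b+|S|+1)$.

In the other alternative, $x$ and all the $a_i$ are $p$-th powers. This forces $q>1$. Their $p$-th roots satisfy the hypotheses of the theorem with $q/p$ in place of $q$, and taking roots divides both $h(x)$ and $H$ by $p$. Multiplying the resulting bound by $p$ finishes the proof.
\end{proof}

\begin{Remark}\label{R:line}
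Theorem \ref{T:explicit} applies to every weighted line over a function field of one variable that has rational boundary points and satisfies (ii). We may extend the constants to $\bar k$.

Since $(\mathbb{P}^1,D_q)$ does not descend to $K^{pq}$, four points of $D_q$ have a cross-ratio outside $K^{pq}$. If $D_q$ has further points, add one of them and use the type $(2,2,2,2,2)$. If not, then $\ell_q>0$ gives a point with $m_q(P)\geq3$, and we use the type $(2,2,2,3)$.

Choose a coordinate in which these points are finite and three of them are constant, and enlarge $S$ accordingly. Condition (\ref{E:orders}) then holds on $C_M(K,S)$, because $m_{q'}(P)\geq m_q(P)$ for $q'\mid q$.
\end{Remark}

\section{Appendix: Weighted curves with infinitely many points}

\begin{Proposition}\label{P:infinite}
Condition (i) of Theorem \ref{T:main} fails in each of the following cases:
\begin{itemize}
\item[(a)] $2g-2+\deg D>0$, and $(C,D)$ descends to $K^q$ for every power $q$ of $p$;
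\item[(b)] $\ell_1\leq0$.
\end{itemize}
\end{Proposition}

\begin{proof}
We may replace $K$ by finite separable extensions, and $k$ by its algebraic closure in $K$.

\emph{Step 1: constant pairs.}
Suppose that $(C,D)=(C_0,D_0)\otimes_kK$, and use the constant model. If $k$ is algebraically closed, the infinitely many points of $C_0(k)\setminus D_0$ never meet $D$.

If $k$ is finite, choose a separable map $C_0\to\mathbb{P}^1$ and a transcendental element $t\in K$. The fiber over $t$ is \'etale. So, after a separable extension, there is a nonconstant point $x\in C_0(K)$. Let $S$ contain the places where $x$ meets $D$. The images of $x$ under the powers of the Frobenius endomorphism of $C_0$ are distinct, and they meet $D$ only at places of $S$. Thus (i) fails for constant pairs.

\emph{Step 2: case (a).}
Extend $K$ so that the points of $D$ are rational and the Jacobian has a full level $l$ structure, with $l\geq3$ prime to $p$. These data are \'etale, so they descend with $(C,D)$ to every $K^q$.

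Smooth pointed curves with such a level structure have a fine moduli scheme. The moduli point of $(C,D)$ has coordinates in $\bigcap_qK^q=k$. Hence the pair is constant, and Step 1 applies.

\emph{Step 3: case (b).}
Every nonzero coefficient of $\Delta_1$ is at least $1/2$, so there are three possibilities.

If $g=0$ and $\deg D\leq3$, the pair becomes constant over a separable extension, and Step 1 applies.

If $g=1$ and $D=0$, we may assume that $C$ is an elliptic curve. It has a point $x$ of infinite order over $\bar K$, because $\bar K$ is not algebraic over a finite field (\cite{FJ}, Theorem 10.1). Multiplication by $p^e$ factors through the $e$-th relative Frobenius. So $p^ex$ is separable over $K$ for large $e$, and $C$ has infinitely many points over a finite separable extension.

In the last possibility $g=0$, $\deg D=4$, and $m_1(P)=2$ for all $P\in D$. Then $p$ is odd, and each $M_P$ contains all positive even integers. After a separable extension there is a double cover of $C$ branched along $D$, and it is an elliptic curve with infinitely many rational points. Outside a fixed finite set of places, their images meet $D$ with even multiplicities. So $C_M(K,S)$ is infinite for large $S$.
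\end{proof}

\begin{thebibliography}{KPS}

\bibitem[BJ]{BJ} F. Bartsch and A. Javanpeykar, \emph{Weakly special varieties, Campana stacks, and remarks on Orbifold Mordell}, arXiv:2603.28745.

\bibitem[Cam]{Cam} F. Campana, \emph{Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques}, Manuscripta Math. 117 (2005).

\bibitem[DG]{DG} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995).

\bibitem[FJ]{FJ} G. Frey and M. Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. 28 (1974).

\bibitem[Gr]{Gr} H. Grauert, \emph{Mordells Vermutung \"uber rationale Punkte auf algebraischen Kurven und Funktionenk\"orper}, Publ. Math. IH\'ES 25 (1965).

\bibitem[Ka]{Ka} N. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970).

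\bibitem[KPS]{KPS} S. Kebekus, J. V. Pereira and A. Smeets, \emph{Failure of the Brauer--Manin principle for a simply connected fourfold over a global function field, via orbifold Mordell}, Duke Math. J. 171 (2022); arXiv:1905.02795.

\bibitem[Kim]{Kim} M. Kim, \emph{Geometric height inequalities and the Kodaira--Spencer map}, Compositio Math. 105 (1997).

\bibitem[La]{La} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem[LM]{LM} A. Lasjaunias and B. de Mathan, \emph{Thue's theorem in positive characteristic}, J. Reine Angew. Math. 473 (1996).

\bibitem[Ma]{Ma} Yu. Manin, \emph{Rational points on algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963).

\bibitem[Os]{Os} C. Osgood, \emph{Effective bounds on the ``Diophantine approximation'' of algebraic functions over fields of arbitrary characteristic and applications to differential equations}, Indag. Math. 37 (1975).

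\bibitem[Sa]{Sa} P. Samuel, \emph{Compl\'ements \`a un article de Hans Grauert sur la conjecture de Mordell}, Publ. Math. IH\'ES 29 (1966).

\bibitem[Sm]{Sm} A. Smeets, \emph{Insufficiency of the \'etale Brauer--Manin obstruction: towards a simply connected example}, Amer. J. Math. 139 (2017).

\bibitem[Sz]{Sz} L. Szpiro, \emph{Propri\'et\'es num\'eriques du faisceau dualisant relatif}, Ast\'erisque 86 (1981).

\bibitem[Vo]{Vo} J. F. Voloch, \emph{On the conjectures of Mordell and Lang in positive characteristics}, Invent. Math. 104 (1991).

\end{thebibliography}

\end{document}
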